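\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algo2e,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\def\E{\textsf{E}}
\def\Var{\textsf{Var}}
\def\Exp{\textsf{Exp}}
\def\bw{\boldsymbol{w}}
\def\ba{\boldsymbol{a}}
\def\bv{\boldsymbol{v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Composable Sketches for Sampling by Advice:\\ A Simple Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohen, Geri, and Pagh (ICML 2020) use noisy advice on key frequencies to build a composable sketch that matches the variance bound of ideal weighted sampling. Their analysis relies on earlier variance bounds for priority sampling and PPSWOR, and on the assertion that the estimates of different keys have nonpositive covariance. We give a short, self-contained proof of their guarantee, with the same hypothesis, the same size parameters, and the same variance bound. It consists of one conditioning step and one pointwise inequality, and it treats both sampling schemes at once. Our sketch differs from theirs in the rule for evicting keys. Some change is necessary: we show that with the original pseudocode, covariances can be positive and the stated bound can fail by a lower-order term.
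\end{abstract}

\section{Introduction}

A composable sketch is a small summary of a dataset that can be merged with summaries of other datasets. We consider data in which a key $x$ may occur in many elements, whose values add up to its frequency $w_x$. The goal is to estimate $\sum_{x\in H}f(w_x)$ for a set of keys $H$ specified later. A sample weighted by $f(w_x)$ would do this well, but for functions such as $f(w)=w^p$ with $p>2$, no small sketch can produce one on all inputs.

\medskip
{\bf Advice model.}
Following Hsu et al.~\cite{HIKV}, Cohen, Geri, and Pagh~\cite{CGP} assume that a prediction $a_x$ of $w_x$ is available. Their sketch keeps the keys with the largest advice, a sample weighted by $f(a_x)$, and a uniform sample. Their main result for this model \cite[Theorem 3.1]{CGP} says that errors in the advice can be paid for entirely in sketch size, with no loss in the variance bound. This is the guarantee we prove.

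\medskip
{\bf Earlier analyses.}
The proof in \cite{CGP} takes two facts as given. The first is a per-key variance bound for a single bottom-$k$ sample, due to Szegedy~\cite{Szegedy} for priority sampling and found in \cite{Cohen18} for PPSWOR. The simplest proof we know is that of Daliri et al.~\cite{Daliri}, written for priority sampling. They bound the variance in terms of a leave-one-out threshold, compare the reciprocal of a threshold with the estimate of the total weight, and apply this comparison to a second, smaller instance.

The second fact is that covariances are nonpositive. This is known for one bottom-$k$ sample \cite{DLT,CK}, but the sketch of \cite{CGP} is a union of two. For such unions, Cohen, Kaplan, and Sen conjectured zero covariances \cite[Conjecture 8.1]{CKS}. In fact the covariances can be positive, because a key that belongs to one sample can set the threshold of the other. In Appendix~\ref{app:counter} we show that the bound of \cite[Theorem 3.1]{CGP} then fails for the pseudocode printed there. The excess we exhibit is only of relative order $1/k$, but it rules out any proof for that exact implementation.

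\medskip
{\bf A simpler proof.}
We keep the three components of the sketch, its size, and the form of its estimator, and we change how the two thresholds are chosen. Under the new rule, a key that sets a threshold always leaves the sample. Conditioning then gives $\E[Z_xZ_y]\le1$ for the inverse-probability weights $Z_x$. The variance bound follows by taking expectations in
\[
(k_p-2)\,f(a_x)\,Z_x(Z_x-1)\;\le\;Z_x\sum_{y\ne x}f(a_y)Z_y
\]
and in its analogue for the uniform sample. No earlier variance bound, leave-one-out threshold, or second instance is needed.

Two ideas are borrowed. The conditioning step is that of Duffield, Lund, and Thorup~\cite{DLT}, in the general form that Ting~\cite{Ting} calls threshold substitutability. The comparison with the estimated total weight is from \cite{Daliri}. What we add is the eviction rule and the use of that comparison inside the second moment.

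\medskip
{\bf Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:advice} contains the sketch and the proof. Section~\ref{sec:comb} derives the other theorem of \cite{CGP}, on inputs with a heavy hitter. The counterexample in Appendix~\ref{app:counter} is not used in any other proof.

\section{Preliminaries}\label{sec:prelim}

A key is \emph{active} if $w_x>0$, and $n$ is the number of active keys. Sums and norms range over active keys. We fix a function $f\ge0$ and write $v_x=f(a_x)$, which may be zero. Ties in advice are broken by a fixed order on the keys. We use the convention $0\cdot\infty=0$.

\paragraph{Hash values.}
Each key has an independent hash value $u_x$. Its distribution is $U[0,1]$ for priority sampling and $\Exp(1)$ for PPSWOR (probability proportional to size, without replacement). The respective distribution functions $\Phi(z)=\min\{z,1\}$ and $\Phi(z)=1-e^{-z}$ both satisfy
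\begin{equation}\label{eq:phi}
\frac1z\;\le\;\frac1{\Phi(z)}\;\le\;1+\frac1z\qquad(0<z\le\infty).
\end{equation}

\paragraph{Benchmark variance bound.}
Our estimates have the form $\widehat{f(w_x)}=f(w_x)Z_x$, where $Z_x=0$ for keys that are not stored. The target is the bound enjoyed by $k$ independent draws weighted by $f(w_x)$:
\begin{equation}\label{eq:bench}
\Var\Big[\sum_{x\in H}\widehat{f(w_x)}\Big]\;\le\;\frac1k\,\|f(\bw)\|_1\sum_{x\in H}f(w_x)\qquad\text{for every set of keys }H.
\end{equation}

\section{The Advice Model}\label{sec:advice}

The sketch has size parameters $(k_h,k_p,k_u)$ with $k_p,k_u\ge2$. It stores the set $T$ of the $k_h$ active keys with the largest advice. It also keeps a by-advice threshold $s$ and a uniform threshold $t$, and stores the sample
\begin{equation}\label{eq:S}
S=\{x\notin T\text{ active}\mid u_x<\pi_x\},\qquad\text{where }\pi_x=\max\{v_xs,\,t\}.
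\end{equation}
We set $Z_x=1$ for $x\in T$ and $Z_x=1/\Phi(\pi_x)$ for $x\in S$. All of this is as in \cite{CGP}, except that there the thresholds are order statistics of $u_x/v_x$ and of $u_x$. Neither sketch needs to know $n$ or $\|f(\ba)\|_1$.

\begin{theorem}\label{thm:main}
Let $c_p,c_u\ge0$ and $h\ge0$. Suppose that every active key $x$, other than the $h$ with the largest advice, satisfies
\begin{equation}\label{eq:hyp}
\frac{f(w_x)}{\|f(\bw)\|_1}\le\max\Big\{c_p\frac{f(a_x)}{\|f(\ba)\|_1},\;\frac{c_u}{n}\Big\}.
\end{equation}
For any $k\ge1$, let $(k_h,k_p,k_u)=(h,\lceil kc_p\rceil+2,\lceil kc_u\rceil+2)$. Then the sketch of Algorithm~\ref{alg:merge} stores at most $k_h+k_p+k_u-2$ keys and two thresholds, and its estimates are unbiased and satisfy \eqref{eq:bench}.
\end{theorem}

\subsection{Implementation}

Let $m=k_p+k_u-1$. We evict whenever the sample has $m$ keys. For a set $Q$ of $m$ keys, let $\theta$ be the $k_p$-th largest value of $v_y$ in $Q$, which is also the $k_u$-th smallest. We raise all weights to at least $\theta$ and take the largest resulting seed:
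\begin{equation}\label{eq:rule}
s_Q=\max_{y\in Q}\frac{u_y}{\max\{v_y,\theta\}},\qquad t_Q=\theta s_Q .
\end{equation}
If $\theta=0$, we read this as $s_Q=\infty$ and $t_Q=\max\{u_y\mid y\in Q,\ v_y=0\}$. In both cases
\begin{equation}\label{eq:cap}
u_y\le\max\{v_ys_Q,\,t_Q\}\qquad\text{for all }y\in Q,
\end{equation}
with equality exactly for the keys that attain the maximum. Almost surely, each $Q$ has only one such key.

The sketch of a single element stores its key and value, and has $s=t=\infty$. All other sketches are built by merging, in any fixed order. In particular, a stream update is a merge with a single element.

\begin{algorithm2e}[ht]
\caption{Sample by Advice (Merge)}\label{alg:merge}
\DontPrintSemicolon
\KwIn{Sketches $(T_1,S_1,s_1,t_1)$ and $(T_2,S_2,s_2,t_2)$, with a count for each stored key}
Pool the stored keys, adding the two counts of any key stored in both sketches\;
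$T\gets$ the $k_h$ pooled keys with the largest advice;\quad $S\gets$ the other pooled keys\;
$s\gets\min\{s_1,s_2\}$;\quad $t\gets\min\{t_1,t_2\}$;\quad delete all $x\in S$ with $u_x\ge\pi_x$\;
\While{$|S|\ge m$}{
$Q\gets$ the first $m$ keys of $S$ in the fixed order on keys\;
$s\gets\min\{s,s_Q\}$;\quad $t\gets\min\{t,t_Q\}$;\quad delete all $x\in S$ with $u_x\ge\pi_x$\;
}
\end{algorithm2e}

Each iteration deletes the key that attains the maximum for $Q$, so the loop ends with $|S|\le m-1$. Thresholds only decrease, and their final values are the minima of $s_Q$ and of $t_Q$ over the sets $Q$ examined. Hence a key that belongs to the final $T$, or that has $u_x<\pi_x$ for the final thresholds, is never deleted. This gives \eqref{eq:S} and shows that every stored count is the exact frequency.

\subsection{Analysis}

The set $T$ is not random and its keys are estimated exactly. From now on $x$ and $y$ are active keys outside $T$, and $S,s,t,\pi$ denote final values.

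\begin{lemma}\label{lem:cov}
$\E[Z_x]=1$, and $\E[Z_xZ_y]\le1$ for $x\ne y$.
\end{lemma}
\begin{proof}
A key $x\in S$ passes every deletion test. It also never attains the maximum for an examined set $Q$, since $u_x<\pi_x\le\max\{v_xs_Q,t_Q\}$. The algorithm uses $u_x$ in no other way. Therefore, replacing the hashes of keys $x\in S$ by any other values in $[0,\pi_x)$ leaves every step of the run unchanged.

Let $J$ be $\{x\}$ or $\{x,y\}$, and condition on the hashes outside $J$. Let $\pi^0$ be the value of $\pi$ when the hashes in $J$ are set to $0$. By the observation above, used once in each direction, $J\subseteq S$ holds if and only if $u_z<\pi^0_z$ for all $z\in J$, and in that case $\pi=\pi^0$. This event has probability $\prod_{z\in J}\Phi(\pi^0_z)$, and on it $\prod_{z\in J}Z_z$ is the reciprocal of that probability. So the conditional expectation of the product is $1$, unless some $\pi^0_z$ is zero, when it is $0$. For $J=\{x\}$ the exception almost surely does not occur, because each $t_Q$ comes from a maximum over at least two keys.
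\end{proof}

\begin{lemma}\label{lem:count}
Almost surely, if $s<\infty$ then at least $k_p-1$ keys $y\in S$ have $\pi_y=v_ys$, and if $t<\infty$ then at least $k_u-1$ keys $y\in S$ have $\pi_y=t$.
\end{lemma}
\begin{proof}
Take an examined set $Q$ with $s=s_Q$. At least $k_p$ of its keys have $v_y\ge\theta$. These satisfy $v_ys\ge t_Q\ge t$, so $\pi_y=v_ys$. By \eqref{eq:cap}, all but at most one of them have $u_y<\pi_y$. Likewise, take $Q$ with $t=t_Q$. At least $k_u$ of its keys have $v_y\le\theta$. These satisfy $v_ys\le v_ys_Q\le t$, so $\pi_y=t$, and all but at most one have $u_y<\pi_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that almost surely
\begin{equation}\label{eq:key}
(k_p-2)\,v_xZ_x(Z_x-1)\le Z_x\sum_{y\ne x}v_yZ_y
\qquad\text{and}\qquad
(k_u-2)\,Z_x(Z_x-1)\le Z_x\sum_{y\ne x}Z_y .
\end{equation}
The left side of the first inequality is zero if $x\notin S$ or $s=\infty$. Otherwise, \eqref{eq:phi} gives $v_x(Z_x-1)\le v_x/\pi_x\le1/s$, while Lemma~\ref{lem:count} provides $k_p-2$ keys $y\ne x$ with $v_yZ_y\ge v_y/\pi_y=1/s$. This proves the first inequality. The second follows in the same way, with $1$ and $t$ in place of $v$ and $s$.

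Taking expectations in \eqref{eq:key} and using Lemma~\ref{lem:cov}, we get
\begin{equation}\label{eq:var}
(k_p-2)\,v_x\Var[Z_x]\le\|\bv\|_1\qquad\text{and}\qquad(k_u-2)\,\Var[Z_x]\le n .
\end{equation}
Since $k_p-2\ge kc_p$ and $k_u-2\ge kc_u$, either case of \eqref{eq:hyp} yields $f(w_x)\Var[Z_x]\le\|f(\bw)\|_1/k$. By Lemma~\ref{lem:cov} the estimates are unbiased and have nonpositive covariances, so
\[
\Var\Big[\sum_{x\in H}f(w_x)Z_x\Big]\le\sum_{x\in H}f(w_x)^2\,\Var[Z_x]\le\frac1k\,\|f(\bw)\|_1\sum_{x\in H}f(w_x).\qedhere
\]
\end{proof}

\begin{remark}[A single sample]\label{rem:single}
To omit the uniform sample, ignore keys with $v_y=0$ and use $t=t_Q=0$, $m=k_p$, and $s_Q=\max_{y\in Q}u_y/v_y$. This is ordinary bottom-$k$ sampling of $k_p-1$ keys, and the argument above gives Lemma~\ref{lem:cov} and the first inequality of \eqref{eq:var}. We thus recover the per-key bounds for priority sampling and PPSWOR, and also \cite[Corollary 3.2]{CGP}.
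\end{remark}

\begin{remark}[Order of merges]
Although the proof does not need it, the sketch almost surely does not depend on the order of merges. Indeed, $s$ and $t$ are the minima of $s_Q$ and $t_Q$ over \emph{all} sets $Q$ of $m$ active keys outside $T$. Suppose $s_Q<s$. If also $t_Q<t$, then $Q\subseteq S$, contradicting $|S|<m$. Otherwise, $k_p$ keys of $Q$ lie in $S$ and have $\pi_y>t$, and Lemma~\ref{lem:count} supplies $k_u-1$ more, again a contradiction. The case $t_Q<t$ is symmetric, except that when $s=s_Q=\infty$ we get $Q\subseteq S$ directly.
\end{remark}

\section{Frequency-Function Combinations}\label{sec:comb}

The second theorem of \cite{CGP} (Theorem 4.6 there) concerns $\ell_q$ samples, which are weighted by $w_x^q$, and nonnegative combinations $f$ of the powers $w^p$ with $p\ge q$. Its proof is already short. We include its variance guarantee for completeness, using only that $f(w)/w^q$ is nondecreasing.

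\begin{theorem}
Let $q,\phi>0$, and suppose that the largest frequency $w_1$ satisfies $w_1^q\ge\phi\|\bw\|_q^q$. If $f(w)/w^q$ is nondecreasing, then \eqref{eq:bench} holds for an $\ell_q$ sample of $K\ge k/\phi$ independent draws, and for a bottom-$k$ $\ell_q$ sample with $k_p=\lceil k/\phi\rceil+2$.
\end{theorem}
\begin{proof}
Let $p_x=w_x^q/\|\bw\|_q^q$. We have
\[
f(w_x)\le\frac{w_x^q}{w_1^q}\,f(w_1)\le\frac{p_x}{\phi}\,\|f(\bw)\|_1 .
\]
As in the last step of the proof of Theorem~\ref{thm:main}, it suffices to have $p_x\Var[Z_x]\le\phi/k$ and nonpositive covariances. For the bottom-$k$ sample, apply Remark~\ref{rem:single} with weights $v_x=w_x^q$. For independent draws, $Z_x=1/(1-(1-p_x)^K)$ when $x$ is drawn. Then $\Var[Z_x]=1/((1-p_x)^{-K}-1)\le1/(Kp_x)$, and covariances are nonpositive because $(1-p_x-p_y)^K\le(1-p_x)^K(1-p_y)^K$.
\end{proof}

\section{Conclusion}

The guarantee for sampling by advice follows from two properties of the thresholds. They do not depend on where the hashes of sampled keys fall below them, and each threshold is the larger one for enough sampled keys. The eviction rule \eqref{eq:rule} provides both within the original space bound. We leave open whether the original data structure, at its original size, attains \eqref{eq:bench} with some other estimator.

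\appendix
\section{A Counterexample for the Original Thresholds}\label{app:counter}

With $k_h=0$, Algorithms 1 and 2 of \cite{CGP} compute the following. For a key $x$, let $\tau_p$ be the $(k_p-1)$-th smallest $u_z/v_z$ and let $\tau_u$ be the $(k_u-1)$-th smallest $u_z$, both over $z\ne x$. Then $\pi_x=\max\{v_x\tau_p,\tau_u\}$ and $Z_x=I_{u_x<\pi_x}/\Phi(\pi_x)$, where $I$ denotes an indicator. Since $\pi_x$ is independent of $u_x$, we have $\E[Z_x]=1$ and $\E[Z_x^2]\ge\E[1/\pi_x]$.

\begin{proposition}
Let $k$ be a sufficiently large multiple of $4$, and let $f(w)=w$, $h=0$, and $c_p=c_u=3/4$. For either hash distribution, there is an input satisfying \eqref{eq:hyp} on which these estimates, with the size parameters of Theorem~\ref{thm:main}, violate \eqref{eq:bench}.
\end{proposition}
\begin{proof}
Put $\ell=3k/4$, so that $k_p=k_u=\ell+2$. Take $N$ \emph{heavy} keys with $(w_x,a_x)=(2,4)$ and $2N$ \emph{light} keys with $(w_x,a_x)=(1,1)$. Then $\|\bw\|_1=4N$, $\|\ba\|_1=6N$, and $n=3N$, so \eqref{eq:hyp} holds with equality. For the set of all keys, \eqref{eq:bench} asserts a variance of at most $12N^2/\ell$. We fix $\ell$ and let $N\to\infty$.

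\emph{Thresholds.}
Fix $x\ne y$. Among the other keys, let $A<B$ be the $\ell$-th and $(\ell+1)$-th smallest values of $u_z/v_z$, and let $C<D$ be those of $u_z$. For the key $x$, the threshold $\tau_p$ is $u_y/v_y$ clipped to $[A,B]$, and $\tau_u$ is $u_y$ clipped to $[C,D]$. The same holds with $x$ and $y$ exchanged.

By the Poisson limit, each of $(6NA,6NB)$ and $(3NC,3ND)$ converges in distribution to $(\Gamma_\ell,\Gamma_{\ell+1})$, where $\Gamma_j$ is the $j$-th arrival time of a unit-rate Poisson process. Let $G$ be the event that all four rescaled values lie in $R=(3\ell/4,3\ell/2)$. Then
\[
\limsup_{N\to\infty}\Pr[\overline G]\le\delta:=2\Pr[\Gamma_\ell\notin R]+2\Pr[\Gamma_{\ell+1}\notin R]=e^{-\Omega(\ell)}.
\]
On $G$ we have $B<C$ and $D<4A$. So for each of $x$ and $y$, the value of $\pi$ is $4\tau_p$ if the key is heavy and $\tau_u$ if it is light. These values are below $\ell/N$, where the hash density is $1+o(1)$. Up to a factor $1+o(1)$, we may therefore compute on $G$ as if the hashes were uniform.

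\emph{Cross terms.}
Condition on the other hashes and assume $G$. If $x$ and $y$ are both heavy, then both are sampled exactly when $u_x,u_y<4A$, and in that case $\pi_x=\pi_y=4A$. Hence $\E[Z_xZ_y]=1$. The same holds for two light keys, with $C$ in place of $4A$.

Now let $x$ be heavy and $y$ light. Put $Z'_x=I_{u_x<4B}/(4B)$ and $Z'_y=I_{u_y<D}/D$. Each of $Z_xZ'_y$, $Z'_xZ_y$, and $Z'_xZ'_y$ has mean $1$, as we see by integrating one hash at a time. Thus $\E[Z_xZ_y]-1=\E[(Z_x-Z'_x)(Z_y-Z'_y)]$. The last product vanishes unless $u_y<B$ and $u_x<D$, and in that region all four indicators equal $1$. So
\begin{align*}
\E[Z_xZ_y]-1
&=\int_0^B\Big(\frac1{4\max\{u_y,A\}}-\frac1{4B}\Big)du_y\int_0^D\Big(\frac1{\max\{u_x,C\}}-\frac1D\Big)du_x\\
&=\frac14\ln\frac BA\,\ln\frac DC .
\end{align*}
Since $\ell\ln(\Gamma_{\ell+1}/\Gamma_\ell)\sim\Exp(1)$, each logarithm exceeds $1/(4\ell)$ with limiting probability $e^{-1/4}>0.77$. For large $\ell$ and $N$, both do so and $G$ holds with probability at least $1/2$.

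We remove the conditioning, using $Z_xZ_y\ge0$ outside $G$. This gives $\E[Z_xZ_y]\ge1-\delta-o(1)$ for every pair, with an additional $1/(128\ell^2)$ for mixed pairs. The products $w_xw_y$ sum to $16N^2-6N$ over all ordered pairs, and to $8N^2$ over the mixed ones. Hence
\[
\frac1{N^2}\sum_{x\ne y}w_xw_y\,\E[Z_xZ_y]\ge16-16\delta+\frac1{16\ell^2}-o(1).
\]

\emph{Diagonal terms.}
The gamma density gives $\E[I_{\Gamma_{\ell+1}\in R}/\Gamma_{\ell+1}]=\Pr[\Gamma_\ell\in R]/\ell\ge(1-\delta)/\ell$. Restricting to $G$ loses at most a further $4\delta/(3\ell)$ in the limit. So $\E[I_G/(6NB)]$ and $\E[I_G/(3ND)]$ are both at least $(1-3\delta)/\ell-o(1)$. On $G$, we have $\pi_x\le4B$ for a heavy key and $\pi_x\le D$ for a light key. Therefore
\[
\frac1{N^2}\sum_xw_x^2\,\E[Z_x^2]\ge\Big(4\cdot\frac64+2\cdot3\Big)\frac{1-3\delta}\ell-o(1)=\frac{12(1-3\delta)}\ell-o(1).
\]

Adding the two bounds and subtracting the squared mean $16N^2$, we obtain
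\[
\liminf_{N\to\infty}\frac1{N^2}\Var\Big[\sum_xw_xZ_x\Big]\ge\frac{12}\ell+\frac1{16\ell^2}-e^{-\Omega(\ell)},
\]
which exceeds $12/\ell$ for large $\ell$.
\end{proof}

The mixed pairs in this example have positive covariance. So the example also refutes \cite[Conjecture 8.1]{CKS} for the inclusive estimator on bottom-$k$ samples with shared seeds.

\end{document}
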